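\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{topsep=3pt,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TPS}{\operatorname{TPS}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Constant Maximin-Share Guarantee\\
for Truthful-in-Expectation Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of dividing $m$ indivisible goods among $n$ agents
whose additive valuations are private. Ma, Tao, and Wang (2026) proved that
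a truthful-in-expectation, ex-ante envy-free mechanism can always give each
agent $1/6$ of her truncated proportional share, and therefore $1/6$ of her
maximin share. Their mechanism outputs, in polynomial time, a lottery over
at most $m(n-1)+1$ allocations. The proof optimizes a comparison set for
each agent, imposes nested side constraints on a random matching, and ends
with an analysis of three cases. We give a shorter proof of the whole
theorem, with the same constant. It has no comparison sets and no case
analysis, and its only rounding tool is the Birkhoff--von Neumann
decomposition.
\end{abstract}

\section{Introduction}

Fair division asks how to share resources among agents who value them
differently. When the goods are indivisible, one cannot promise each of $n$
agents a $1/n$ fraction of her total value. The usual substitute is Budish's
\emph{maximin share} (MMS)~\cite{Bud11}, the most an agent can secure by
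forming $n$ bundles and choosing last. Even this share may be
unattainable~\cite{KPW18}, so one aims for a fraction of it. The
\emph{truncated proportional share} (TPS) of Babaioff, Ezra, and
Feige~\cite{BEF22} is an easily computed upper bound on the MMS, which makes
it a convenient stronger target.

Private valuations add a second requirement: no agent should gain by lying.
For deterministic mechanisms that allocate all goods, this rules out any
constant fraction of the MMS, already with two agents~\cite{ABCM17}. A
randomized mechanism can instead be \emph{truthful-in-expectation} (TIE),
meaning that no lie raises an agent's expected value. Fairness is still
required in every outcome.

Bu and Tao~\cite{BT25} obtained $1/n$ of the MMS with a TIE mechanism.
Babaioff, Feige, and Manaker Morag~\cite{BFM26} reached $\Theta(1/\log n)$
of the TPS, and Ma, Tao, and Wang~\cite{MTW26} then proved the constant
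$1/6$. The truthfulness of this last mechanism takes only a few lines to
check, but its fairness takes much longer. This suggests a question.
\begin{quote}
\emph{Does the guarantee of $1/6$ follow from ordinary bipartite matchings
and a single counting argument?}
\end{quote}

\subsection{Our contribution}

We show that it does, by giving a new proof of the following theorem.

\begin{theorem}[Main theorem; Ma, Tao, and Wang~\cite{MTW26}]
\label{thm:main}
For $n$ agents with nonnegative additive valuations over $m$ indivisible
goods, some randomized mechanism is truthful-in-expectation, is ex-ante
envy-free, and outputs only allocations $A$ with
\[
 v_i(A_i)\ \ge\ \frac{\TPS_i}{6}\ \ge\ \frac{\MMS_i}{6}
 \qquad\text{for all agents } i.
\]
When the values are rational numbers given in binary, the mechanism's output
can be computed in polynomial time as an explicit lottery over at most
$m(n-1)+1$ complete allocations.
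\end{theorem}

We keep the plan of~\cite{MTW26}: fix truthful marginals, match most agents
to one valuable good each, and compensate the others with many smaller
goods. We change how the matching and the compensation are chosen.
Table~\ref{tab:comparison} summarizes the effect.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Ma, Tao, and Wang~\cite{MTW26} & This work\\
\midrule
Popular goods & a prefix optimized for each agent & one set, fixed by majority\\
First random step & matching with nested side constraints & bipartite matching\\
Integrality tool & two laminar families & row and column sums\\
Ex-post analysis & three cases & one count\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

\subsection{Technical overview}

\paragraph{Part 1: the fractional rule.}
Every agent nominates her $n-1$ favorite goods. If a fraction $t_g$ of the
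agents nominate $g$, then each agent is assigned probability $(1-t_g)/n$ for
$g$, and each nominator an additional $1/n$. These marginals are truthful
and envy-free. We treat them as budgets, since any unused probability can be
handed out at the end. Call $g$ \emph{unpopular} if $t_g\le1/2$. On such a
good, every agent has a spare budget of $1/(2n)$ beyond the $1/n$ given for
a nomination.

\paragraph{Part 2: using the spare budget.}
A good is \emph{high} for an agent if it alone meets her target. If her
budget on high goods is less than one, we choose an integer $k_i\ge2$ and
let her miss a high good with probability exactly $k_i/(2n)$. When she
misses, she is compensated with a $1/k_i$ share of many unpopular goods. On
each of them this costs at most the spare budget. She spends the spare
budget of a few high goods on the matching, and all her other unpopular
goods, \emph{including high ones}, remain eligible for compensation.

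\paragraph{Part 3: tickets and the pool.}
One random matching gives every agent a high good or a \emph{ticket}. An
auxiliary agent in the same matching collects unpopular goods into a
\emph{pool}, which the ticket holders then divide. The tickets are formed so
that the holders' shares always add up to at most one.

\paragraph{Guarantees.}
Take agent $i$'s target as the unit of value, and cap each good at one unit.
If she has $n-a_i$ high goods, the goods are worth at least $(n-a_i)+6a_i$
units together. At most $(n-a_i)+4a_i-k_i+1$ goods lie outside the pool, and
she has spent at most $2a_i-k_i$ more. This leaves $2k_i-1$ units, and a
$1/k_i$ share of them can be rounded to a bundle worth at least one unit.

\subsection{Related work}

\paragraph{Truthful mechanisms.}
The closest work is~\cite{MTW26}, from which we take the top sets of size
$n-1$, high goods and deficient agents, the formula for $k_i$, the capacity
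bound $\frac12+\frac12$, and the completion step. The majority threshold and
our estimate of the nominations on low goods come from the first case of
their analysis. They also observe that reservations of non-nominated goods
have total mass at most one. The new step is Definition~\ref{def:h},
combined with the use of high goods in compensation.
Section~\ref{sec:discussion} explains why it removes their other two cases.

Ordering agents by deficiency to limit their total demand appears earlier
in~\cite{BFM26}, where it gives $1/4$ of the MMS if deficiencies are public.
That paper also reduces the support by passing to a basic solution, as we
do. Our fractional rule is a mixture of the rule in~\cite{MTW26} with equal
division. It has the form of a weighted-score wagering mechanism of Lambert
et al.~\cite{Lam08}, read as an allocation rule in the manner of Freeman et
al.~\cite{FWVP24}.

\paragraph{Rounding fractional allocations.}
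We use Birkhoff's theorem~\cite{Bir46} in its standard rectangular form; see
Budish et al.~\cite{BCKM13} for this form and its extensions. Cutting a
sorted list into blocks and matching one entry of each is the technique of
Shmoys and Tardos~\cite{ST93}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains definitions and three standard facts.
Section~\ref{sec:design} covers Parts~1 and~2, and
Section~\ref{sec:implementation} covers Part~3. The guarantees are verified
in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the agents and $M=\{1,\dots,m\}$ the goods. For any
vector $u$ indexed by goods, $u(X)$ denotes the sum of its entries over
$X\subseteq M$. Agent $i$ has a value $v_i(g)\ge0$ for each good and values
a set $X$ at $v_i(X)$. Her \emph{ranking} lists the goods by nonincreasing
value, with ties resolved by index.

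A \emph{partial allocation} $A=(A_1,\dots,A_n)$ consists of disjoint sets of
goods. It is a \emph{(complete) allocation} if these sets cover $M$. A
\emph{lottery} is a finitely supported distribution, and its \emph{outcomes}
are the points of its support. The \emph{marginals} of a lottery over
partial allocations are the numbers $\Pr[g\in A_i]$. A \emph{mechanism} maps
reported valuations to a lottery over allocations. It is
\emph{truthful-in-expectation} if, whatever the others report, a truthful
report maximizes $\E[v_i(A_i)]$ for each agent $i$.

\subsection{Fairness}

A mechanism is \emph{ex-ante envy-free} if $\E[v_i(A_i)]\ge\E[v_i(A_j)]$ for
all profiles and all $i,j$. The two shares are
\[
 \MMS_i=\max_{A}\min_{j\in N}v_i(A_j),\qquad
 \TPS_i=\max\Bigl\{\tau\ge0:\sum_{g\in M}\min\{v_i(g),\tau\}=n\tau\Bigr\},
\]
where $A$ ranges over allocations. Both vanish when $m<n$, and
Theorem~\ref{thm:main} then holds for the mechanism that hands $M$ to a
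uniformly random agent. From now on, $m\ge n$.

\begin{lemma}\label{lem:tps}
Let $M_r$ be the set left after deleting the first $r$ goods of agent $i$'s
ranking. Then
\[
 \TPS_i=\min_{0\le r<n}\frac{v_i(M_r)}{n-r}\ \ge\ \MMS_i .
\]
\end{lemma}
\begin{proof}
We have $\sum_g\min\{v_i(g),\tau\}=\min_{0\le r\le m}(r\tau+v_i(M_r))$. This
equals $n\tau$ when $\tau$ is the minimum in the statement, and it is less
than $n\tau$ for larger $\tau$. For the inequality, every allocation has at
least $n-r$ bundles inside $M_r$, and one of them is worth at most
$v_i(M_r)/(n-r)$.
\end{proof}

\subsection{Rounding a matrix}

\begin{lemma}[Birkhoff--von Neumann]\label{lem:bvn}
Every matrix $Y$ with entries in $[0,1]$ is the mean of a lottery over
$0$--$1$ matrices in which each row sum and each column sum is the floor or
the ceiling of the corresponding sum of $Y$. For rational $Y$, such a
lottery can be computed in polynomial time.
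\end{lemma}
\begin{proof}
The matrices with entries in $[0,1]$ whose sums lie between these floors and
ceilings form a polytope containing $Y$. Suppose a point of it has
non-integral entries. These are the edges of a bipartite graph on the rows
and columns, which contains a cycle or a path between two leaves. Adding
$\varepsilon$ and $-\varepsilon$ alternately along it changes no sum except
at the two leaves, where the sums are not integers. Small $\varepsilon$ of
either sign is therefore feasible, so the point is not a vertex. Hence all
vertices are integral. Finally, a rational point of a polytope given by
rational inequalities can be written as a convex combination of vertices in
polynomial time~\cite[Theorem~6.5.11]{GLS88}.
\end{proof}

We call a draw from this lottery \emph{rounding} $Y$. Zero entries of $Y$
stay zero in every outcome.

\subsection{The block lemma}

\begin{lemma}\label{lem:blocks}
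Let $c\ge u_1\ge\dots\ge u_\ell\ge0$ and $\sigma=u_1+\dots+u_\ell$. Cut the
list $u_1,\dots,u_\ell$ into consecutive blocks of $k$ entries, of which the
last may be incomplete.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The first entries of the blocks sum to at most $c+\sigma/k$.
\item The last entries of the complete blocks sum to at least
$(\sigma-(k-1)c)/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $u_1\le c$, and the first entry of each later block is at most the
average of the block before it. For (b), put $u_j=0$ for $j>\ell$ and sum
$ku_{sk}\ge u_{sk}+\dots+u_{sk+k-1}$ over $s\ge1$. The right sides contain
all entries except $u_1,\dots,u_{k-1}$.
\end{proof}

\section{The fractional rule, deficient agents, and reservations}
\label{sec:design}

\subsection{The top-set rule}

Agent $i$ \emph{nominates} the set $T_i$ of the first $n-1$ goods in her
ranking. Let $t_g=|\{i:g\in T_i\}|/n$, so that $t(M)=n-1$. Define
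\begin{equation}\label{eq:x}
 x_{ig}=\frac{\ind[g\in T_i]+1-t_g}{n}.
\end{equation}
These numbers are nonnegative, $\sum_i x_{ig}=t_g+1-t_g=1$ for each good,
and $1/n\le x_{ig}\le2/n$ when $g\in T_i$.

\begin{proposition}\label{prop:truthful}
A mechanism whose marginals are \eqref{eq:x} at every reported profile is
TIE and ex-ante envy-free.
\end{proposition}
\begin{proof}
The truthful set $T_i$ maximizes $v_i$ over sets of $n-1$ goods. A report
that nominates $T$ gives agent $i$ the expected value
\[
 \frac1n\Bigl(v_i(M)+\Bigl(1-\frac1n\Bigr)v_i(T)
       -\frac1n\sum_{j\ne i}v_i(T_j)\Bigr),
\]
which is therefore largest for $T=T_i$. Also,
$\E[v_i(A_i)-v_i(A_j)]=(v_i(T_i)-v_i(T_j))/n\ge0$.
\end{proof}

\subsection{High goods and deficient agents}

\begin{definition}[Deficient agents]
Agent $i$'s \emph{target} is $\theta_i=\TPS_i/6$. Her \emph{high} goods are
$H_i=\{g:v_i(g)\ge\theta_i\}$, and her \emph{low} goods are
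$L_i=M\setminus H_i$. She is \emph{deficient} if $x_i(H_i)<1$, and then we set
\[
 a_i=n-|H_i|,\qquad q_i=n\bigl(1-x_i(H_i)\bigr),\qquad
 k_i=\max\{2,\lceil2q_i\rceil\}.
\]
For all other agents, $k_i=0$.
\end{definition}

The set $H_i$ is an initial segment of the ranking, so either
$H_i\subseteq T_i$ or $T_i\subsetneq H_i$. The next lemma says that few
nominations fall on a deficient agent's low goods.

\begin{lemma}\label{lem:deficient}
If agent $i$ is deficient, then $H_i\subseteq T_i$, $k_i\le2a_i$, and
$2t(L_i)\le4a_i-k_i$.
\end{lemma}
\begin{proof}
Summing \eqref{eq:x} over $H_i$ and using $t(H_i)=n-1-t(L_i)$ gives
\[
 n\,x_i(H_i)=|H_i\cap T_i|+|H_i|-(n-1)+t(L_i).
\]
If $T_i\subsetneq H_i$, the right side would be at least $n$. So
$H_i\subseteq T_i$ and $a_i\ge1$, and the identity becomes
$t(L_i)=2a_i-1-q_i$. Since $k_i\le2q_i+2$, we get $2t(L_i)\le4a_i-k_i$.
Finally, $x_i(H_i)\ge|H_i|/n$ gives $q_i\le a_i$, and hence $k_i\le2a_i$.
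\end{proof}

\subsection{Reservations and spent goods}

Let $U=\{g:t_g\le1/2\}$ be the set of \emph{unpopular} goods. We now choose
the probability $h_{ig}$ that agent $i$ is matched to good $g$.

\begin{definition}[Reservations]\label{def:h}
For each agent $i$, start with $h_{ig}=1/n$ on $H_i\cap T_i$ and $h_{ig}=0$
elsewhere. Visit the goods of $H_i$ one at a time and raise $h_{ig}$ to
$x_{ig}$, stopping, possibly partway through a good, as soon as
\begin{equation}\label{eq:mass}
 h_i(M)=1-\frac{k_i}{2n}.
\end{equation}
An unpopular good whose entry was strictly raised is \emph{spent}. Let $B_i$
be the set of agent $i$'s spent goods.
\end{definition}

The total \eqref{eq:mass} is reached because it lies between the starting
total and $x_i(H_i)$. For a deficient agent this is the statement
$2q_i\le k_i\le2a_i$, and for any other agent it is
$|H_i\cap T_i|/n\le1\le x_i(H_i)$. By construction, $h_i\le x_i$ and $h_i$
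vanishes outside $H_i$.

\begin{lemma}\label{lem:h}
The reservations have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h_{ig}+\frac1{2n}\le x_{ig}$ for every agent $i$ and every
$g\in U\setminus B_i$.
\item $|B_i|\le2a_i-k_i$ for every deficient agent $i$.
\item $\sum_{i\in N}h_i(U)\le2t(U)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
On an unpopular good, the starting value of $h_{ig}$ is below $x_{ig}$ by at
least $(1-t_g)/n\ge1/(2n)$. This proves (a).

A deficient agent starts with total $1-a_i/n$, so she raises her entries by
$(2a_i-k_i)/(2n)$ altogether. Each fully raised unpopular good contributes
at least $1/(2n)$. She therefore stops, at the latest, when $2a_i-k_i$ of
them have been fully raised. This proves (b).

Every agent has $h_i(M\setminus T_i)\le1/n$: this mass is zero if
$H_i\subseteq T_i$, and otherwise $h_i(T_i)\ge(n-1)/n$. On $T_i$ we have
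$h_{ig}\le2/n$. Thus $h_i(U)\le(2|T_i\cap U|+1)/n$, and summing over $i$
proves (c).
\end{proof}

\section{Implementation via bipartite matchings}
\label{sec:implementation}

Each of the mechanism's three random steps rounds one matrix.

\subsection{Tickets and the pool}

\begin{lemma}\label{lem:tickets}
There is a lottery that selects a set $S$ of deficient agents, matches the
agents $i\notin S$ to distinct goods $\mu(i)\in H_i$, and selects a
\emph{pool} $F\subseteq U$ of unmatched goods, as follows. Agent $i$ is
matched to $g$ with probability $h_{ig}$ and lies in $S$ with probability
$k_i/(2n)$. Every outcome satisfies
\begin{equation}\label{eq:outcome}
 \sum_{i\in S}\frac1{k_i}\le1
 \qquad\text{and}\qquad
 |M\setminus F|<2+\sum_{g\in M}\min\{1,2t_g\}.
\end{equation}
\end{lemma}
\begin{proof}
List the deficient agents by nondecreasing $k_i$, writing agent $i$ down
$k_i$ times. Cut the list into consecutive blocks of $2n$ entries, the last
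possibly incomplete, and call each block a \emph{ticket}. Form a matrix $Y$
with rows $N\cup\{0\}$ and with one column for each good $g$ and each ticket
$s$. For $i\in N$, set
\[
 Y_{ig}=h_{ig},\qquad
 Y_{is}=\frac{\text{number of copies of $i$ in $s$}}{2n}.
\]
In row $0$, set $Y_{0g}=1-\sum_{i\in N}h_{ig}$ for $g\in U$, and put zeros
elsewhere. Since $h\le x$, all entries are nonnegative and all column sums
are at most one. By \eqref{eq:mass}, each agent's row sums to one.

Round $Y$. Every agent receives exactly one high good or one ticket, and no
column is used twice. Let $S$ be the ticket holders and $F$ the goods
received by row $0$. The probabilities are as claimed, because rounding
preserves the mean.

Replace each copy of $i$ in the list by the number $1/k_i$. The new list is
nonincreasing, its entries are at most $1/2$, and its sum is at most $n$. A
ticket can only go to an agent who appears in it, so
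Lemma~\ref{lem:blocks}(a) gives $\sum_{i\in S}1/k_i\le1/2+n/(2n)=1$.

By Lemma~\ref{lem:h}(c), row $0$ sums to at least $|U|-2t(U)-1$, and
rounding lowers this sum by less than one. Hence
$|M\setminus F|<|M\setminus U|+2t(U)+2$, which is the second bound in
\eqref{eq:outcome}.
\end{proof}

\subsection{Dividing the pool}

Define agent $i$'s \emph{capped values} by $w_i(g)=\min\{v_i(g),\theta_i\}$.

\begin{lemma}\label{lem:divide}
Fix an outcome of Lemma~\ref{lem:tickets}. There is a lottery over disjoint
bundles $A_i\subseteq F\setminus B_i$, $i\in S$, such that
$\Pr[g\in A_i]\le1/k_i$ for all $g$ and, in every outcome,
\[
 v_i(A_i)\ \ge\ \frac{w_i(F\setminus B_i)-(k_i-1)\theta_i}{k_i}.
\]
\end{lemma}
\begin{proof}
For each $i\in S$, list $F\setminus B_i$ in the order of her ranking and cut
it into blocks of $k_i$ goods. Form a matrix with one column for each good
and one row for each complete block of each agent in $S$. The row of a block
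of agent $i$ has entry $1/k_i$ on the goods of that block and zeros
elsewhere. Rows sum to one, and columns sum to at most one by
\eqref{eq:outcome}. Rounding gives each agent one good from each of her
complete blocks, with no good used twice. The value bound follows from
$v_i\ge w_i$ and Lemma~\ref{lem:blocks}(b), applied to her capped values
with $c=\theta_i$.
\end{proof}

\subsection{Assigning the remaining goods}

\begin{lemma}\label{lem:complete}
A lottery over partial allocations with marginals $y\le x$ can be turned
into a lottery over allocations with marginals $x$ by only adding goods to
bundles.
\end{lemma}
\begin{proof}
Good $g$ is left over with probability
$e_g=1-\sum_i y_{ig}=\sum_i(x_{ig}-y_{ig})$. Given an outcome, form the
matrix with entries $(x_{ig}-y_{ig})/e_g$, where $i$ ranges over the agents
and $g$ over the leftover goods. These goods have $e_g>0$, and every column
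sums to one. Rounding the matrix assigns all of them, and it adds
$x_{ig}-y_{ig}$ to the overall probability that $i$ receives $g$. If
$e_g=0$, then $y_{ig}=x_{ig}$ already.
\end{proof}

\subsection{The mechanism}

From the reports, compute $x$, $h$, the integers $k_i$, and the sets $B_i$.
Then proceed as follows.
\begin{enumerate}
\item Draw $(S,\mu,F)$ by Lemma~\ref{lem:tickets}, and give $\mu(i)$ to each
agent $i\notin S$.
\item Give the agents of $S$ their bundles from the pool by
Lemma~\ref{lem:divide}.
\item Assign the leftover goods by Lemma~\ref{lem:complete}, where $y$
denotes the marginals of Steps~1 and~2 together.
\end{enumerate}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Exact marginals}

\begin{proposition}\label{prop:marginals}
We have $y\le x$. Hence Step~3 is well defined, and the mechanism has
marginals $x$.
\end{proposition}
\begin{proof}
Step~1 gives $g$ to $i$ with probability $h_{ig}\le x_{ig}$. Step~2 can do
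so only if $i$ is deficient and $g\in U\setminus B_i$, and then with
probability at most $\frac{k_i}{2n}\cdot\frac1{k_i}=\frac1{2n}$. By
Lemma~\ref{lem:h}(a), the sum is at most $x_{ig}$.
\end{proof}

\subsection{The ex-post guarantee}

\begin{proposition}\label{prop:value}
In every outcome, each agent $i$ receives value at least $\theta_i$.
\end{proposition}
\begin{proof}
An agent outside $S$ receives a high good, so let $i\in S$.
Lemma~\ref{lem:tps} with $r=|H_i|<n$ gives
$v_i(L_i)\ge a_i\TPS_i=6a_i\theta_i$. Therefore
\[
 w_i(M)=|H_i|\,\theta_i+v_i(L_i)\ \ge\ \bigl(|H_i|+6a_i\bigr)\theta_i .
\]
In \eqref{eq:outcome}, bound $\min\{1,2t_g\}$ by $1$ on $H_i$ and by $2t_g$
on $L_i$. With Lemma~\ref{lem:deficient}, this gives
\[
 |M\setminus F|\ <\ 2+|H_i|+2t(L_i)\ \le\ |H_i|+4a_i-k_i+2 .
\]
Both ends are integers, so $|M\setminus F|\le|H_i|+4a_i-k_i+1$. By
Lemma~\ref{lem:h}(b), $|B_i|\le2a_i-k_i$. Thus $F\setminus B_i$ omits at
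most $|H_i|+6a_i-2k_i+1$ goods, each of capped value at most $\theta_i$. It
follows that
\[
 w_i(F\setminus B_i)\ \ge\ (2k_i-1)\,\theta_i ,
\]
and Lemma~\ref{lem:divide} gives her value at least $\theta_i$ in Step~2.
Step~3 only adds goods.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:truthful} and~\ref{prop:marginals} give
truthfulness-in-expectation and ex-ante envy-freeness.
Proposition~\ref{prop:value} and Lemma~\ref{lem:tps} give
$v_i(A_i)\ge\TPS_i/6\ge\MMS_i/6$.

For rational values, Lemma~\ref{lem:tps} computes the targets in polynomial
time, and $x$, $h$, $k_i$, and $B_i$ are obtained directly from their
definitions. Each step applies Lemma~\ref{lem:bvn} once for each outcome of
the preceding steps, and $y$ is computed from the explicit lottery after
Step~2. Since there are three steps, we obtain in polynomial time a list of
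allocations $A^1,\dots,A^K$ with rational probabilities. These probabilities
solve
\[
 \lambda\ge0,\qquad \sum_{r=1}^K\lambda_r=1,\qquad
 \sum_{r:\,g\in A^r_i}\lambda_r=x_{ig}\quad(1\le i<n,\ g\in M).
\]
There are $m(n-1)+1$ equations, so a basic feasible solution has at most
this many positive entries. Linear programming finds one in polynomial time,
and the mechanism outputs it. Agent $n$'s marginals are also correct, because
every $A^r$ is complete. The marginals are thus unchanged and no new
allocation appears, so all the guarantees continue to hold.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The case analysis disappears because the count in
Proposition~\ref{prop:value} saves one good. In~\cite{MTW26}, a deficient
agent reserves her entire budget on high goods, so none of them can serve as
compensation. The first case of that analysis charges her for all her
unpopular high goods, whose number it bounds by $2a_i-k_i+1$. This leaves no
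room for the unit of mass that agents may reserve on goods they did not
nominate. Profiles with such reservations then need two more cases and two
more popular sets, and the matching must respect all of these sets at once.
Under Definition~\ref{def:h} she gives up only $2a_i-k_i$ unpopular goods.
The good she keeps pays for the term $+1$ in Lemma~\ref{lem:h}(c), so the
set $U$ serves every agent at every profile. One extra row of the matrix is
then enough to control it.

We have not improved the constant. Babaioff and Frosh~\cite{BF26} show that
for $n\ge3$ no TIE mechanism guarantees more than $9/10$ of the MMS, and the
best factor for an arbitrary number of agents remains open.

\section*{AI Methodology Statement}

This paper, including its proofs, was written by Claude, an AI system made
by Anthropic. It has not been checked by a human referee or a proof
assistant.

\end{document}
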